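# Short proofs for fully dynamic minimum weight cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karczmarz (ICALP 2021) showed that the minimum weight of a cycle in a real-weighted digraph can be maintained within a factor 1+ε, deterministically and in near-linear amortized time per vertex update. We give a one-page proof. The algorithm keeps a lower bound at each vertex and refreshes the smallest one until it is nearly tight. We also give short proofs of his two exact results, for minimum weight cycle and for multiple-pairs shortest paths. All three update bounds are matched, including logarithmic factors and negative weights. The only results used without proof are the algorithms of Dijkstra and Bellman–Ford.

## 1. Introduction

Let G be a digraph on a fixed set V of n ≥ 2 vertices, with real edge weights w and no parallel edges. An *update at v* changes the edges incident to v arbitrarily. We write m for the **current** number of edges; one update changes it by less than 2n. The graph starts with no edges, and any other initial graph can be loaded with n updates.

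Paths and cycles are simple, while walks need not be. Let φ(G) be the minimum weight of a cycle, with φ(G) = −∞ if some cycle is negative and φ(G) = +∞ if there is no cycle. We use the convention (1+ε)(±∞) = ±∞.

The main result is Theorem 1 of Karczmarz [K].

**Theorem 1.** *Let 0 < ε ≤ 1 and 0 < c ≤ C. Suppose that the weight of every positive cycle always lies in [c, C]. A deterministic algorithm maintains a value φ′ with φ(G) ≤ φ′ ≤ (1+ε)φ(G) in amortized update time*

$$O\big((m+n\log n)\,(1+\log(C/c)/\varepsilon)\big).$$

The "1+", left implicit in [K], matters only when C/c is close to 1. We also prove Theorems 4 and 5 of [K], which read as follows.

**Theorem 2.** *A Monte Carlo algorithm maintains φ(G) exactly in worst-case update time $O((m+n\log n)\,n^{2/3}\log^{4/3}n)$. Its answers are correct with high probability.*

**Theorem 3.** *For k fixed source–target pairs, a Monte Carlo algorithm maintains their distances, or reports that G has a negative cycle, in worst-case update time $O((m+n\log n+k)\,n^{2/3}\log^{4/3}n)$. Its answers are correct with high probability.*

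### Previous work

Before [K], the best bound for real weights was Õ(n²) amortized time, through dynamic all-pairs shortest paths [DI]. To my knowledge, the proofs in [K] are the only previous proofs of Theorems 1–3. The closest later work, by Karczmarz and Sankowski [KS], is deterministic and answers arbitrary distance queries, but has the larger update time $\tilde O(mn^{4/5})$.

### What is new

The contribution is the proofs. The update times are not improved, and the planar applications in [K] are not revisited.

**Theorem 1.** The proof in [K] first builds a dynamic structure that decides whether φ(G) < μ. This structure keeps accepted edges, pending edges and a queue. It has separate insertion and deletion procedures, two invariants, and an amortization argument about the order of the queue. One copy is run for each threshold in a geometric sequence, and two more handle zero and negative cycles.

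Our proof has no decision problem, no accepted or pending edges, no copies, and no distinction between insertions and deletions. It is a single loop, and one monotonicity observation gives both its correctness and its running time. The algorithm does not need to know c or C, and it can be run in O(m+n) space for every ε.

**Theorem 2.** In [K] this is derived from the multiple-pairs structure, which repairs damaged paths in auxiliary graphs and then stitches them together. We prove it directly. We store at most one closed walk per vertex and repair nothing.

**Theorem 3.** We keep the known repair and stitching ideas. We remove the separate structures for each hop scale, the division into long and short paths, and the greedy choice of centers, whose analysis [K] imports from [ACK].

### Ideas used

Giving each updated vertex a graph that afterwards only shrinks goes back to King [Ki], and the queue in [K] is also ordered by update time. Lazy re-evaluation of monotone bounds is the idea of Minoux's accelerated greedy algorithm [Mi]. Lemma 4 is a version of the price-function lemma of [K], reproved here.

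The exact algorithms use random hitting sets [UY], periodic rebuilding [T, ACK], and the congestion threshold of Probst Gutenberg and Wulff-Nilsen [PW]. Setting aside high-degree vertices and weighting congestion by degree are from [K]; the latter was combined with the threshold in [KS]. Lemma 5 replaces the circulation argument of [K] by the classical assignment formulation [G] and the dynamic Hungarian method [KSD].

### Tools

A *potential* of a digraph is a real function p with p(y) ≤ p(x) + w(xy) for every edge xy.

- Given a potential, Dijkstra's algorithm with Fibonacci heaps [FT] finds all distances from or to a vertex in time O(m + n log n).
- In time O(h(m+n)), Bellman–Ford finds lightest walks with at most h edges from a vertex r to all vertices, and from all vertices to r. It also finds a lightest nonempty closed walk through r with at most h edges. Negative cycles are allowed here.

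## 2. Proof of Theorem 1

Order the vertices from oldest to newest by the time of their last update, starting from an arbitrary order. Let G_u be the subgraph induced by u and all older vertices. Let λ(u) be the minimum weight of a cycle through u in G_u, replaced by −∞ if it is negative and by +∞ if there is no such cycle. Every cycle has a newest vertex, so

$$\varphi(G)=\min_u\lambda(u).$$

**Observation.** Right after an update at u we have G_u = G. An update at v ≠ u replaces G_u by G_u − v. Hence, *until u is next updated, G_u only shrinks and λ(u) never decreases.*

**Algorithm.** Each vertex has a key, initially +∞.

```
after an update at v:
    key(v) := −∞
    repeat:
        u := the oldest vertex of minimum key
        compute λ(u)
        if λ(u) ≤ (1+ε)·key(u): return λ(u)
        key(u) := λ(u)
```

**Correctness.** By the Observation, key(x) ≤ λ(x) holds for all x throughout the loop. So the minimum key is at most φ(G), and the returned value satisfies

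$$\varphi(G)\le\lambda(u)\le(1+\varepsilon)\,\mathrm{key}(u)\le(1+\varepsilon)\,\varphi(G).$$

**Running time.** We show below that an iteration selecting u takes time O(|E(G_u)| + n log n). Charge the iteration that returns to the current update. Charge every other iteration to the most recent update at the selected vertex u. Such an update exists because key(u) < +∞. In both cases G_u is a subgraph of the graph as it stood right after the charged update.

An iteration of the second kind raises key(u) to a value in {0} ∪ [c, C] ∪ {+∞} that exceeds 1+ε times the old key. Before u is updated again, this happens at most

$$L=3+\log_{1+\varepsilon}(C/c)$$

times. So each update is charged at most L+1 iterations. If m_t is the number of edges after update t, the total time is $O\big(L\sum_t(m_t+n\log n)\big)$, as claimed.

**One iteration.** Store each edge with its newer endpoint. An update maintains these lists and the vertex order in time O(m+n). We can then find u and list G_u in time O(|E(G_u)| + n). For nonnegative weights, λ(u) is the minimum of $\mathrm{dist}_{G_u}(u,x)+w(xu)$ over the edges xu of G_u, which takes one run of Dijkstra's algorithm. For arbitrary weights we use the following lemma.

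**Lemma 4.** *Given a digraph H, a vertex u and a potential p of H − u, we can find the minimum weight of a cycle through u in time O(|E(H)| + n log n). If no such cycle is negative, we also obtain a potential of H.*

*Proof.* Let H′ be H without the edges entering u. A large enough value of p(u) makes p a potential of H′, so Dijkstra's algorithm finds the distances d from u in H′. The required minimum is that of d(x) + w(xu) over the edges xu.

Suppose it is not negative. Add a constant to p so that p(x) + w(xu) ≥ 0 for all edges xu, and put q = min(p, d). Both p and d satisfy the potential inequality on the edges of H′, so q does too. For an edge xu we have q(u) ≤ d(u) = 0 ≤ q(x) + w(xu). Thus q is a potential of H. ∎

Let each vertex x with key(x) > −∞ keep a potential of G_x, initially zero. By the Observation it stays valid until x is next updated. When u is selected, all older vertices have strictly larger keys, so their keys exceed −∞. Hence the predecessor of u in the order holds a potential of G_u − u. (If there is no predecessor, this graph is empty.) Lemma 4 gives λ(u) and, unless λ(u) = −∞, a potential for u to keep. **This proves Theorem 1.** ∎

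*Remark on space.* The vertices with key −∞ form a suffix of the order, since they join it at the back and leave it from the front. So it suffices to keep one potential, for the graph induced by the other vertices, and to replace it whenever a vertex leaves the suffix. The space is then O(m+n).

## 3. Setup for the exact algorithms

### Potentials in worst-case time

**Lemma 5.** *In worst-case time O(m + n log n) per update, we can decide whether G has a negative cycle and, if it has none, provide a potential of G.*

*Proof.* Form a bipartite graph on V and a copy V′. It has an edge xy′ of cost w(xy) for each edge xy, and a *trivial* edge xx′ of cost 0 for each x. Its perfect matchings correspond to the families of vertex-disjoint cycles of G.

We maintain a perfect matching and prices p. The reduced cost of an edge xy′ is its cost plus p(x) − p(y′). We require it to be nonnegative on all edges and zero on matched edges. We start with the trivial matching and p = 0.

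The cost and the reduced cost of a perfect matching differ by a constant, so our matching has minimum cost. This cost is negative exactly when G has a negative cycle. Otherwise the trivial matching is also optimal, so its edges have reduced cost zero. Then p(x) = p(x′) for all x, and p is a potential of G.

On an update at v, unmatch v and v′ and change their edges. Raise p(v) and lower p(v′) enough to make all reduced costs nonnegative. At most two matched edges are lost, and each is regained by the following Hungarian step.

Direct unmatched edges toward V′ and matched edges toward V. Using reduced costs as lengths, compute the distances d from a free vertex of V. Since a perfect matching exists, some free vertex z of V′ is reachable. Add min(d(·), d(z)) to p. Reduced costs stay nonnegative by the triangle inequality. Matched edges stay at zero, because their two ends have equal d. The edges of a shortest path to z drop to zero, and we augment along this path. ∎

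When G has a negative cycle, we report that as the answer. When computing any other answer, we therefore have a potential and can run Dijkstra's algorithm in any subgraph of G.

### Random hop limits

Fix a large constant a and a uniformly random ordering r_1, …, r_n of V. Put

$$h_i=\Big\lceil \frac{a\,n\ln n}{i}\Big\rceil,\qquad N=\sum_{i=1}^n h_i=\Theta(n\log^2 n),\qquad \Delta=\lceil N^{1/3}\rceil .$$

Let M = m + n log n + k, with k = 0 for Theorem 2. Both theorems claim update time O(Δ²M).

**Lemma 6.** *With probability at least $1-e\,n^{-a}$, a fixed set of ℓ ≥ 1 vertices contains some r_i with h_i ≥ ℓ.*

*Proof.* Let j = ⌊(a n ln n)/ℓ⌋. Then h_i ≥ ℓ for all i ≤ j. The probability that all r_i with i ≤ j miss the set is at most $(1-\ell/n)^j\le e^{1-a\ln n}$. ∎

We apply this lemma only to optimal cycles and paths determined by G, for a fixed update sequence. As in [K], the guarantee extends to polynomially many updates chosen after seeing earlier answers: until the first error, those answers do not depend on the random ordering.

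### Rebuilding

Divide the updates into blocks of Δ. At the start of each block, take a copy S of the current graph. Let T be its min(n, 2Δ) vertices of highest degree, and put H = S − T. Preprocess H, spreading the work evenly over this block, and use the result during the next block. The first block uses the initial graph, preprocessed in advance.

At any time while H is being preprocessed or used, let U be the set of at most 2Δ vertices updated since S was copied. Put D = T ∪ U. Then

$$|D|\le 4\Delta,\qquad H-D=G-D,\qquad |E(H)|\le m+4\Delta^2=O(m+n).$$

For the last inequality, let σ be the sum of the degrees in S of the vertices of T. At least σ − |T|² edges of S touch T. At most σ edges of S touch U, and the others are still in G.

Consequently, preprocessing that takes time O(N(|E(H)| + n log n + k)) costs O(NM/Δ) = O(Δ²M) per update. It remains to give such a preprocessing and to compute each answer in time O(Δ²M).

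## 4. Proof of Theorem 2

**Preprocessing.** Start with B = ∅. For i = 1, …, n:

1. Store a lightest nonempty closed walk Z_i through r_i in H − B with at most h_i edges, if there is one.
2. Add to B every vertex that now lies on Δ stored walks.

Bellman–Ford does this in total time O(N(|E(H)| + n)). No vertex lies on more than Δ stored walks. The walks have at most N edges in total, so |B| ≤ N/Δ ≤ Δ².

**Answer.** Call a stored walk *broken* if it meets D. At most Δ|D| walks are broken, and we find them by listing at each vertex the walks that contain it. So the set

$$X=B\cup D\cup\{r_i : Z_i\text{ is broken}\}$$

has O(Δ²) vertices. For each x ∈ X, compute the minimum weight of a cycle through x in G by Dijkstra's algorithm. Return the smallest of these values and of the weights of the unbroken walks. This takes time O(Δ²M).

**Correctness.** Every finite candidate is the weight of a nonempty closed walk in G, so it is at least φ(G). If G has a cycle, fix one of minimum weight and call it Z. By Lemma 6, with high probability Z contains a vertex r_i with h_i ≥ |Z|.

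If Z meets X, its weight is found by Dijkstra's algorithm. Otherwise Z lies in H − B, so it was eligible when Z_i was chosen, and w(Z_i) ≤ w(Z). Since r_i ∉ X, the walk Z_i is unbroken and is a candidate. ∎

## 5. Proof of Theorem 3

We use the same scheme, now storing walks to and from each r_i. Let κ(u) be the number of given pairs that contain u, and put

$$\omega(u)=\deg_H(u)+\kappa(u)+\log n,\qquad W=\sum_{u\in V}\omega(u)=O(M).$$

**Preprocessing.** Start with B = ∅. For i = 1, …, n, provided r_i is in H − B:

1. For each u, store lightest walks in H − B with at most h_i edges from r_i to u and from u to r_i, where they exist. For u = r_i, store the empty walk instead. Give each of these walks the *charge* ω(u).
2. Add to B every vertex whose *load*, the total charge of the stored walks containing it, is at least ΔW.

Let f_i(u) and g_i(u) be the weights of the stored walks from r_i to u and from u to r_i, or +∞ if none is stored. For each given pair (s,t), sort the n entries g_i(s) + f_i(t). The total time is O(NW).

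One round adds at most 2W to any load, so no load exceeds (Δ+2)W. The loads sum to at most $\sum_i 2W(h_i+1)\le 4NW$, so |B| ≤ 4Δ². The broken walks, those that meet D, have total charge at most |D|(Δ+2)W = O(Δ²W).

**Repair.** For each i, let R_i be the set of vertices u whose stored walk from r_i is broken. Reset f_i to +∞ on R_i, and relax every edge of H − D whose head is in R_i. Starting from these labels, run Dijkstra's algorithm in the subgraph induced by R_i ∖ D. This takes time $O(\sum_{u\in R_i}\omega(u))$, which is O(Δ²W) over all i.

Afterwards every finite f_i(u) is the weight of a walk from r_i to u in G, and

$$f_i(u)\le f_i(x)+w(xu)\quad\text{for every edge } xu \text{ of } H-D \text{ with } u\in R_i. \tag{1}$$

*Claim.* If P is a path from r_i to u in H − B − D with at most h_i edges, then f_i(u) ≤ w(P).

To see this, note that P was eligible in round i. If u ∉ R_i, the stored value is unchanged and proves the claim. This case includes the empty path. If u ∈ R_i, apply (1) to the last edge of P and use induction on the number of edges.

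Repair g_i symmetrically.

**Answer.** For each pair (s,t), return the smaller of

$$\min_{x\in B\cup D}\big(\mathrm{dist}_G(s,x)+\mathrm{dist}_G(x,t)\big)\qquad\text{and}\qquad \min_i\big(g_i(s)+f_i(t)\big).$$

The first minima take time O(Δ²M) in total, by running Dijkstra's algorithm from and to each x.

For the second minimum, call an entry of the pair's sorted list *stale* if one of its two walks is broken. Re-evaluate the stale entries and compare them with the first entry that is not stale. A broken walk of charge ω(u) makes at most κ(u) ≤ ω(u) entries stale, so this takes time O(k + Δ²W) over all pairs. Finally, undo the label changes.

**Correctness.** Every finite candidate is the weight of an s–t walk in G. If t is reachable from s, fix a shortest path P. By Lemma 6, with high probability P contains a vertex r_i with h_i at least the number of vertices of P.

If P meets B ∪ D, the first minimum equals w(P). Otherwise P lies in H − B − D. The Claim and its symmetric version, applied to the two parts of P at r_i, give g_i(s) + f_i(t) ≤ w(P). A union bound over the at most n² distinct pairs finishes the proof. ∎
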